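\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Characterisation of the velocity-independent forces\\ that are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The familiar Hamiltonian curl forces are gradients with respect to a constant, possibly indefinite, metric. Yip and Cheung showed that there are no others if momentum and velocity are required to be in global correspondence. We remove this requirement, allowing analytic time-dependent Hamiltonians on arbitrarily small regions of phase space. New forces appear, such as $-(x^2+y^2)(x,y,z)$. They are generated by Hamiltonians quartic in momentum.

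We then solve the resulting inverse problem of the calculus of variations in three settings: in every dimension for Hamiltonians with positive definite Hessian, in every dimension and signature for forces with diagonalisable Jacobian, and with neither restriction in dimension at most three. In each setting a Hamiltonian force is a gradient force for a constant metric, extended by extra coordinates which are carried by its conserved angular momenta. An example shows that this description can fail for non-diagonalisable forces in dimension four.
\end{abstract}

\noindent{\it curl forces, hamiltonian dynamics, inverse problem of the calculus of variations}

\section{Introduction}

Let a particle of unit mass move in an open subset of $\R^n$ according to
\begin{equation}\label{newton}
\ddot x=F(x).
\end{equation}
When $F$ is not a gradient it is called a curl force \cite{BS12}. Such forces act, for example, on polarisable particles in light \cite{BS13}. We ask which forces $F$ can be generated by a Hamiltonian, this being the first step towards a canonical quantisation of (\ref{newton}).

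Berry and Shukla \cite{BS15} observed that the anisotropic quadratic Hamiltonian
\begin{equation}\label{quadratic}
H=\tfrac12M^{ij}p_ip_j+U(x),
\end{equation}
with $M$ constant and invertible, generates the force $-M\nabla U$, which usually has curl. Yip and Cheung \cite{YC} call the forces locally of this form \emph{pseudo curl-free}. They proved that an analytic time-independent Hamiltonian generates no other velocity-independent force, provided that the map from momentum to velocity is a diffeomorphism of $\R^n$ at each position. Their proof integrates along rays from zero velocity, and so depends on this hypothesis. It does not decide whether a force which is not pseudo curl-free has a Hamiltonian of a less restricted kind (compare \cite[section 2.2]{FF}).

Without the global hypothesis, the question is the inverse problem of the calculus of variations for (\ref{newton}). Douglas \cite{Douglas} treated that problem for systems of two second order equations. For three or more equations, solutions are known in special classes. These include systems whose Jacobi endomorphism (here minus the Jacobian of $F$) is scalar \cite{AT,SCM}, or has distinct eigenvalues and suitably integrable eigenspaces \cite{CPST,DP}; see \cite{PMM} for a recent account. Velocity-independent forces were considered from this viewpoint in \cite{DR,TP}.

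We find that there are Hamiltonian curl forces beyond (\ref{quadratic}). Put $r=\sqrt{x^2+y^2}$ on $\R^3$. For any analytic $U(r)$, every trajectory of
\begin{equation}\label{intro H}
H=\frac{(xp_x+yp_y+zp_z)^2+\bigl(xp_y-yp_x+\tfrac12r^2p_z^2+\tfrac12z^2/r^2\bigr)^2}{2r^2}+U(r)
\end{equation}
obeys (\ref{newton}) with
\begin{equation}\label{intro F}
F=-\frac{U'(r)}{r}\,(x,y,z).
\end{equation}
Unless it is linear, this force is not pseudo curl-free. The construction is related to that of Henneaux and Shepley \cite{HS}, who obtained alternative Lagrangians for spherically symmetric potentials by adding terms of degree one in the velocities. The new point is that such terms can replace a kinetic energy that does not exist. Our main results show that, in the settings below, this is the only way in which a force can be Hamiltonian without being pseudo curl-free.

In section \ref{general} we prove a decomposition of the inverse Hessian of the Hamiltonian, valid for any pattern of repeated eigenvalues of the Jacobian (theorem \ref{decomp}). In section \ref{semisimple} we deduce the list of all Hamiltonian forces with diagonalisable Jacobian, in every dimension (theorem \ref{ss thm}). Each of them has a time-independent Hamiltonian of degree at most four in momentum.

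In section \ref{positive} we list all forces, in every dimension, having a Hamiltonian with positive definite Hessian (theorem \ref{pos thm}). In section \ref{3D} we list all Hamiltonian forces in dimension at most three (theorem \ref{3D thm}). Neither of these two theorems assumes anything about the Jacobian. The appendix gives a four-dimensional example of a different kind.

\section{Assumptions and Notations}

\subsection{Regularity Assumptions}

Throughout, $D\subseteq\R^n$ is open and connected and $F:D\to\R^n$ is analytic.

\begin{df}
A \emph{local Hamiltonian} for $F$ is an analytic function $H(t,x,p)$ on a non-empty open subset of $\R\times D\times\R^n$, with $\partial^2H/\partial p^2$ invertible, such that every solution of Hamilton's equations satisfies (\ref{newton}). Its \emph{mass tensor} is $g=(\partial^2H/\partial p^2)^{-1}$. It has \emph{positive mass} if $g$ is positive definite. We call $F$ \emph{Hamiltonian} if it has a local Hamiltonian.
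\end{df}

After shrinking the domain of $H$, we can use $(t,x,v)$ as coordinates, where $v=\partial H/\partial p$, and suppose that they range over a box. We shrink this box whenever convenient. An analytic identity for $F$ proved on the box holds on all of $D$.

All data extend holomorphically to a complex neighbourhood of the box, and we use this extension when eigenvalues are not real. Ranks and multiplicities are locally constant off a proper analytic subset. Such a subset contains no real open set, so we may assume them constant on the box and its complex neighbourhood.

\subsection{The Jacobian}

Let $T(x)$ be the Jacobian of $F$, and let $C(X,Y)$ be the second derivative of $F$ along the vectors $X,Y$. A symmetric bilinear form $G$ \emph{symmetrises} $T$ if $G(TX,Y)=G(X,TY)$ for all $X,Y$. Distinct eigenspaces of $T$ are then $G$-orthogonal.

A constant form $G$ symmetrises every $T(x)$ exactly when the one-form $G(F,\cdot)$ is closed. So $F$ is pseudo curl-free exactly when this happens for some constant non-degenerate $G$.

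We call $F$ \emph{semisimple} if $T(x)$ is diagonalisable over $\C$ for $x$ in a dense subset of $D$.

\subsection{Differential Operators}

We write $\nabla_X$ for the derivative in $x$, and $\delta_X$ for the derivative in $v$, along a vector $X$, with the other state variables fixed. The derivative along the motion is
\begin{equation}
\Gamma=\partial_t+\nabla_v+\delta_F .
\end{equation}
For constant $X$ we have $[\delta_X,\Gamma]=\nabla_X$ and $[\nabla_X,\Gamma]=\delta_{TX}$. A function $\phi$ has \emph{degree} $d$ if $\delta_v\phi=d\cdot\phi$. Sections of subbundles of the tangent bundle are always functions of $x$ alone.

\section{General Results}\label{general}

\subsection{Basic Properties of $g$}

We first recall the Helmholtz conditions, in a form close to that of \cite{YC}. Let $L$ be the Legendre transform of $H$, so that $p=\delta L$, $g=\delta p$ and $\Gamma p(X)=\nabla_XL$. Applying $\delta_Y$ and $\nabla_Y$ to the last equation gives
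\begin{equation}
\Gamma g(X,Y)+\nabla_Yp(X)=\nabla_Xp(Y),\qquad \Gamma\nabla_Yp(X)+g(X,TY)=\nabla_X\nabla_YL .
\end{equation}
The symmetric and antisymmetric parts of the first equation show that $\Gamma g=0$ and that $\nabla p$ is symmetric. Put $A=\delta g$, $B=\nabla g$ and $B'=\delta B=\nabla A$. We obtain the following properties.
\begin{enumerate}
\item[(P1)] $\Gamma g=0$, and hence, on applying $\delta$, $\Gamma A=-B$.
\item[(P2)] $g$ symmetrises $T$, and hence so does each $A(X,\cdot,\cdot)$.
\item[(P3)] The tensors $A$, $\delta A$, $B$ and $B'$ are totally symmetric.
\end{enumerate}

\subsection{Eigenspaces}

For the rest of this section we assume that $T$ is diagonalisable over $\C$ on the box. Its distinct eigenvalues $\lambda,\mu,\dots$ are analytic functions of $x$, with eigenspaces $E_\lambda$ and spectral projections $\Pi_\lambda$.

If $e$ is a section of $E_\lambda$, differentiating $Te=\lambda e$ gives $C(X,e)=d\lambda(X)e+(\lambda-T)\nabla_Xe$. In particular
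\begin{equation}\label{PiC}
\Pi_\lambda C(X,e)=d\lambda(X)\,e .
\end{equation}
The symmetry of $C$ now has two consequences. First, $d\lambda(e')e=d\lambda(e)e'$ for $e,e'\in E_\lambda$, so
\begin{equation}\label{boillat}
d\lambda|_{E_\lambda}=0\qquad\text{if }\dim E_\lambda\ge2 .
\end{equation}
This is Boillat's observation on multiple characteristics \cite{Boillat}. Second, if $\hat e$ is a section of $E_\mu$ with $\mu\ne\lambda$, then $\Pi_\lambda C(e,\hat e)=(\mu-\lambda)\Pi_\lambda\nabla_e\hat e$, so
\begin{equation}\label{sigma}
\Pi_\lambda\nabla_e\hat e=\sigma e,\qquad \sigma=\frac{d\lambda(\hat e)}{\mu-\lambda}.
\end{equation}

By (P2) and (P3), $A$ vanishes whenever two of its arguments lie in different eigenspaces. Thus
\begin{equation}
A=\sum_\lambda A_\lambda,\qquad A_\lambda=A(\Pi_\lambda\cdot,\Pi_\lambda\cdot,\Pi_\lambda\cdot).
\end{equation}

\begin{df}
Let $W_\lambda(x)$ be the span of the covectors $A_\lambda(X,Y,\cdot)$, as $X$, $Y$, $t$ and $v$ vary with $x$ fixed. Let $Z_\lambda(x)$ be the space of vectors annihilated by $W_\lambda(x)$.
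\end{df}

After shrinking, these are analytic bundles. The space $Z_\lambda$ contains every $E_\mu$ with $\mu\neq\lambda$, each $\alpha\in W_\lambda$ satisfies $\alpha\circ T=\lambda\alpha$, and
\begin{equation}\label{null}
A(z,e,\cdot)=0\qquad(z\in Z_\lambda,\ e\in E_\lambda).
\end{equation}

\subsection{Flat Leaves}

The first lemma is an analogue of the flatness of nullity foliations in Riemannian geometry \cite{CK}.

\begin{lem}\label{flat}
If $z,z'$ are sections of $Z_\lambda$, so is $\nabla_{z'}z$. Hence $Z_\lambda$ is integrable, its leaves are open pieces of affine subspaces, and $W_\lambda$ is constant on each leaf.
\end{lem}

\begin{proof}
Let $e,e'$ be sections of $E_\lambda$. Apply $\Gamma$ to $A(z,z',e)=0$. By (P1) and (\ref{null}),
\[
B(z,z',e)=A(z,z',\nabla_ve).
\]
Now apply $\delta_{e'}$. The term containing $\delta A$ vanishes, since $(\delta_{e'}A)(z,z',X)=(\delta_XA)(z,z',e')=0$. Therefore
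\[
B'(z,z',e,e')=A(z,z',\nabla_{e'}e).
\]
Applying $\nabla_{e'}$ directly to $A(z,z',e)=0$ gives the same equation with the opposite sign on the right. So $B'(z,z',e,e')=0$. Finally, applying $\nabla_{z'}$ to $A(z,e,e')=0$ gives $A(\nabla_{z'}z,e,e')=-B'(z',z,e,e')=0$.
\end{proof}

\begin{lem}\label{affine}
Suppose that $\dim E_\lambda\ge2$. Let $\alpha\in W_\lambda(x_0)$ and $\ell(x)=\alpha(x-x_0)$. Then $\alpha(F)-\lambda\ell$ is constant.
\end{lem}

\begin{proof}
The differential of this function is $\alpha\circ(T-\lambda)-\ell\,d\lambda$. On the leaf of $Z_\lambda$ through $x_0$ we have $\ell=0$ and $\alpha\in W_\lambda$, by lemma \ref{flat}. So the function is constant on that leaf. By (\ref{boillat}), its differential also vanishes on $E_\lambda$ at every point. As $E_\lambda+Z_\lambda$ is the whole tangent space, curves tangent to $E_\lambda$ that start on the leaf fill a neighbourhood of $x_0$.
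\end{proof}

This motivates the following definition.

\begin{df}
Let $\Y_\lambda$ be the space of affine functions $\ell$ with $d\ell(F)=\lambda\ell$, that is, with $\ddot\ell=\lambda\ell$ along every motion.
\end{df}

Differentiating the defining equation gives
\begin{equation}\label{dl}
d\ell\circ(T-\lambda)=\ell\,d\lambda\qquad(\ell\in\Y_\lambda).
\end{equation}
If $\lambda$ is not identically zero, $\Y_\lambda$ contains no non-zero constant.

\subsection{Decomposition of the Mass Tensor}

\begin{thm}\label{decomp}
Let $F$ have a local Hamiltonian, with $T$ diagonalisable over $\C$ on the box. After shrinking the box, there is a set $\Lambda$ of non-constant eigenvalues, closed under conjugation and with $\dim\Y_\lambda\ge2$ for $\lambda\in\Lambda$, which has the following property. At every real state $(t_0,x_0,v_0)$,
\begin{equation}\label{gGh}
g=G+\sum_{\lambda\in\Lambda}h_\lambda,
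\end{equation}
where $G$ is a real form which symmetrises $T(x)$ for \emph{every} $x\in D$, and
\begin{equation}
h_\lambda\in\Sym(d\N_\lambda),\qquad \N_\lambda=\{\ell\in\Y_\lambda:\ \ell(x_0)=0,\ d\ell(v_0)=0\}.
\end{equation}
\end{thm}

\begin{proof}
Call $\lambda$ \emph{inert} if $d\lambda$ vanishes identically on every $E_\mu$ with $\mu\ne\lambda$, and \emph{active} otherwise. An active eigenvalue is non-constant, and we may assume that it has no zero on the box.

\emph{Step 1: inert eigenvalues.} For inert $\lambda$, let $\mathcal C_\lambda$ be the space of constant covectors $\alpha$ with $\alpha\circ T(x)=\lambda(x)\alpha$ for all $x$. We claim that $W_\lambda(x)\subseteq\mathcal C_\lambda$.

If $\dim E_\lambda\ge2$, then $\lambda$ is constant by (\ref{boillat}), and the claim follows by differentiating the conclusion of lemma \ref{affine}. If $\dim E_\lambda=1$ and $W_\lambda\ne0$, then $Z_\lambda$ is the sum of the other eigenspaces. Its sections stay in $Z_\lambda$ when differentiated along $Z_\lambda$, by lemma \ref{flat}, and along $E_\lambda$, by (\ref{sigma}). So $Z_\lambda$ and $W_\lambda$ are constant, and the claim follows again.

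Put $\Sy=\sum_{\lambda\text{ inert}}\Sym\mathcal C_\lambda$. This is a fixed space of forms, all of which symmetrise every $T(x)$. It contains $A_\lambda(X,\cdot,\cdot)$ for inert $\lambda$. Also,
\begin{equation}\label{test}
s\in\Sy\ \text{ and }\ s|_{E_\lambda\times E_\lambda}=0\text{ for all inert }\lambda\quad\Longrightarrow\quad s=0 .
\end{equation}

\emph{Step 2: active eigenvalues.} Let $\lambda$ be active, and choose a section $\hat e$ of another eigenspace for which $\sigma$ in (\ref{sigma}) is not identically zero. Let $e,e',e''$ be sections of $E_\lambda$. Apply $\Gamma$ to $A(\hat e,e,e')=0$. By (P1), (\ref{null}), lemma \ref{flat} and (\ref{sigma}),
\[
B(\hat e,e,e')=A(\nabla_v\hat e,e,e')=\sigma A(v,e,e').
\]
Applying $\delta_{e''}$ gives
\[
B'(\hat e,e,e',e'')=\sigma\,(A+\delta_vA)(e,e',e'').
\]
On the other hand, applying $\nabla_{e''}$ to $A(\hat e,e,e')=0$ shows that the left side equals $-\sigma A(e,e',e'')$. Hence $A_\lambda$ has degree $-2$. Define
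\[
h_\lambda=-A_\lambda(v,\cdot,\cdot)\in\Sym W_\lambda,\qquad \beta_\lambda=h_\lambda(v,\cdot)\in W_\lambda .
\]
Then $h_\lambda$ has degree $-1$, $\delta h_\lambda=A_\lambda$, and $\delta\beta_\lambda=0$. Let $h$ and $\beta$ be the sums of $h_\lambda$ and $\beta_\lambda$ over active $\lambda$.

\emph{Step 3: separation of degrees.} All velocity derivatives of $g-h$ lie in $\Sy$. So $g-h$ equals some $\tilde G(t,x)$ modulo $\Sy$, and (P1) gives
\[
\nabla_v\tilde G+\bigl(\partial_t\tilde G+\nabla_vh\bigr)+\partial_th+\delta_Fh\in\Sy .
\]
The four terms have degrees $1,0,-1,-2$. Applying polynomials in $\delta_v$, we see that each lies in $\Sy$. The last two vanish by (\ref{test}). Thus $h$ is independent of $t$, and $A_\lambda(F,\cdot,\cdot)=0$ for active $\lambda$. In other words,
\begin{equation}\label{WF}
\alpha(F)=0\qquad(\alpha\in W_\lambda,\ \lambda\text{ active}).
\end{equation}

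Put $R=\nabla_vh$, so that $R=-\partial_t\tilde G$ modulo $\Sy$. Since $\partial_tg=\partial_t\tilde G$ modulo $\Sy$, the form $R$ symmetrises $T$. Since $h(e,\cdot)=0$ for $e$ in an inert eigenspace, $R$ vanishes on each such eigenspace. As eigenspaces are $R$-orthogonal, $R(e,\cdot)=0$ for these $e$. It follows that $\delta_XR$ and $\nabla_XR$ vanish on each inert eigenspace. They also lie in $\Sy$, because $\nabla_X\tilde G\in\Sy$. By (\ref{test}), $R$ is constant.

Now $\nabla_X\beta=R(X,\cdot)$, and $\beta(F)=0$ by (\ref{WF}). Differentiating the latter equation once and twice gives
\begin{equation}\label{bF}
R(X,F)+\beta(TX)=0,\qquad 2R(TX,Y)+\beta(C(X,Y))=0 .
\end{equation}

\emph{Step 4: the set $\Lambda$.} Let $\Lambda$ consist of the active $\lambda$ with $W_\lambda\ne0$. Suppose that $\lambda\in\Lambda$ and $\dim E_\lambda=1$. Then $\Pi_\lambda F=0$ by (\ref{WF}), and the first equation of (\ref{bF}) with $X\in E_\lambda$ gives $\beta_\lambda=0$. As $h_\lambda$ is a multiple of the square of a covector depending on $x$ alone, this forces $h_\lambda=0$. Then $A_\lambda=0$, a contradiction.

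So lemma \ref{affine} applies to each $\lambda\in\Lambda$, and by (\ref{WF}) its constant is zero. Hence
\begin{equation}\label{WY}
W_\lambda(x_0)\subseteq\{d\ell:\ \ell\in\Y_\lambda,\ \ell(x_0)=0\}
\end{equation}
for every $x_0$. In particular $\dim\Y_\lambda\ge2$, since a single non-zero $\ell$ cannot vanish at every $x_0$.

Differentiating (\ref{dl}) at a zero of $\ell$, we find for $\alpha\in W_\lambda$ and $\lambda\in\Lambda$ that
\[
\alpha(C(X,Y))=d\lambda(X)\alpha(Y)+d\lambda(Y)\alpha(X).
\]
This vanishes whenever $X$ and $Y$ lie in the same eigenspace $E_\mu$: use (\ref{boillat}) if $\mu=\lambda$, and $\alpha|_{E_\mu}=0$ otherwise. The second equation of (\ref{bF}) therefore shows that $R$ vanishes on each active eigenspace. Hence $R=0$. The first equation then gives $\lambda\beta_\lambda=0$, that is, $h_\lambda(v,\cdot)=0$. Together with (\ref{WY}), this shows that $h_\lambda\in\Sym(d\N_\lambda)$.

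\emph{Step 5: the form $G$.} We now have $\partial_t\tilde G\in\Sy$ and $\nabla_X\tilde G\in\Sy$, so $g-h$ is constant modulo $\Sy$. Let $G$ be its value at $(t_0,x_0,v_0)$. At any other state, $G$ differs from $g-h$ by an element of $\Sy$. So $G$ symmetrises $T(x)$ on the box, and hence on $D$. Conjugation permutes the $h_\lambda$, so $G$ is real.
\end{proof}

The form $G$ may be degenerate. This is the source of the new forces.

\section{The Semisimple Problem}\label{semisimple}

\begin{df}\label{passenger}
We call $F$ a \emph{passenger force} if, in suitable affine coordinates $(q,w_1,\dots,w_m)$ and on some non-empty open subset of $D$, equation (\ref{newton}) reads
\begin{equation}\label{normal}
\ddot q^{\,i}=-M^{ij}\partial_jU(q),\qquad \ddot w_a=\lambda_a(q)\,w_a\quad(a=1,\dots,m),
\end{equation}
subject to the following conditions. The matrix $M$ is constant, real, symmetric and invertible. For each $a$ there are linearly independent affine functions $\ell_a,\ell_a'$ of $q$ such that
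\begin{equation}\label{carriers}
\ddot\ell_a=\lambda_a\ell_a,\qquad\ddot\ell_a'=\lambda_a\ell_a'
\end{equation}
along every motion. For each $a$, the functions $w_a,\lambda_a,\ell_a,\ell_a'$ are either all real, or all allowed to be complex, in which case $w_a$ stands for two real coordinates.
\end{df}

The case $m=0$ gives the pseudo curl-free forces. In general, (\ref{carriers}) says that the $q$-system conserves the angular momentum $\ell_a\dot\ell_a'-\ell_a'\dot\ell_a$. The `passenger' $w_a$ feels the same central force as $\ell_a$ and $\ell_a'$, but does not act back on them.

\begin{thm}\label{ss thm}
Let $F$ be semisimple, in any dimension.
\begin{enumerate}
\item[(i)] $F$ is Hamiltonian if and only if it is a passenger force.
\item[(ii)] In that case $F$ has a time-independent local Hamiltonian which is a polynomial of degree at most four in momentum.
\item[(iii)] A semisimple passenger force is pseudo curl-free if and only if all the $\lambda_a$ are constant.
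\end{enumerate}
\end{thm}

\subsection{Necessity}\label{necessity}

Here we assume only the hypotheses of theorem \ref{decomp}. Choose the real state $(t_0,x_0,v_0)$ so that, for each $\lambda\in\Lambda$, we have $\Pi_\lambda v_0\ne0$ and the map
\begin{equation}\label{eval}
\Y_\lambda\to\C^2,\qquad\ell\mapsto(\ell(x_0),d\ell(v_0))
\end{equation}
is onto. A generic state will do, because $\ell\,d\ell'-\ell'd\ell$ is not identically zero for independent $\ell,\ell'$. Eigenspaces are now taken at $x_0$. By (\ref{dl}), $d\N_\lambda$ annihilates $E_\mu$ for $\mu\neq\lambda$.

Let $K=\ker G$. It is invariant under every $T(x)$, so it is the direct sum of the spaces $K_\mu=K\cap E_\mu$. Since $g$ is non-degenerate, (\ref{gGh}) shows that $K_\mu=0$ for $\mu\notin\Lambda$. It also shows, for $\lambda\in\Lambda$, that no non-zero vector of $K_\lambda$ is annihilated by $d\N_\lambda$.

We claim that $d\Y_\lambda$ annihilates $K_\mu$ for distinct $\lambda,\mu\in\Lambda$. The form $G$ is not zero on $E_\lambda$, since otherwise $\Pi_\lambda v_0$ would lie in $\ker g$. As $G$ symmetrises every $T(x)$, the tensor $G(C(\cdot,\cdot),\cdot)$ is totally symmetric. For $k\in K$ and $e,e'\in E_\lambda$, (\ref{PiC}) therefore gives
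\begin{equation}
0=G(C(e,e'),k)=G(C(k,e),e')=d\lambda(k)\,G(e,e').
\end{equation}
So $d\lambda(k)=0$. For $k\in K_\mu$ and $\ell\in\Y_\lambda$, (\ref{dl}) now gives $(\mu-\lambda)\,d\ell(k)=0$, as claimed.

For each $\lambda\in\Lambda$, choose functions $w_a\in\N_\lambda$ whose differentials restrict to a basis of $K_\lambda^*$. Choose them real if $\lambda$ is real, and conjugate for conjugate eigenvalues. By the claim, all these differentials together restrict to a basis of $K^*$, and
\begin{equation}\label{Y0}
\Y_\lambda=\Y_\lambda^0\oplus\operatorname{span}\{w_a\text{ chosen for }\lambda\},\qquad \Y_\lambda^0=\{\ell\in\Y_\lambda:\ d\ell|_K=0\}.
\end{equation}
The map (\ref{eval}) is onto and kills the $w_a$. Hence $\dim\Y_\lambda^0\ge2$, and we may pick independent $\ell_a,\ell_a'\in\Y_\lambda^0$, real if $\lambda$ is real.

Let $q$ be real linear coordinates on $\R^n/K$. Keeping one $w_a$ from each conjugate pair, we obtain affine coordinates $(q,w)$. The form $G$ descends to a non-degenerate form in $q$; call its inverse $M$. The one-form $G(F,\cdot)$ is closed and annihilates $K$, so locally it equals $-dU(q)$. This is the first equation of (\ref{normal}). The second equation and (\ref{carriers}) hold by the definition of $\Y_\lambda$, and $\lambda=d\ell_a(F)/\ell_a$ is a function of $q$. Thus $F$ is a passenger force, and all its $\lambda_a$ are non-constant.

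\subsection{Sufficiency}

Let $F$ be any passenger force. Where all $\ell_a\ne0$, put
\begin{equation}
u_a=w_a/\ell_a,\qquad\tau_a=\ell_a'/\ell_a .
\end{equation}
Use $(q,u)$ as position coordinates, with canonical one-form $p_i\,dq^i+\sum_a\re(\pi_a\,du_a)$, and set
\begin{equation}\label{quartic}
H=\tfrac12M^{ij}P_iP_j+U(q),\qquad P_i=p_i+\tfrac12\sum_a\re\bigl(\pi_a^2\,\partial_i\tau_a\bigr).
\end{equation}
Each $\pi_a$ is conserved, so $P$ differs from $p$ by a gradient in $q$. Hamilton's equations therefore give
\begin{equation}
\dot q^{\,i}=M^{ij}P_j,\qquad\dot P_i=-\partial_iU,\qquad\dot u_a=\pi_a\dot\tau_a .
\end{equation}
The first two yield the equation for $q$. The third yields $w_a=\pi_a\ell_a'+c_a\ell_a$ with $c_a$ constant, so $\ddot w_a=\lambda_aw_a$ by (\ref{carriers}).

The map $(p,\pi)\mapsto(\dot q,\dot u)$ is a local diffeomorphism wherever all $\dot\tau_a\neq0$. Such states exist because no $\tau_a$ is constant. Finally, $p$ and $\pi$ are linear in the Cartesian momenta. This proves (i) and (ii).

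\subsection{Comparison with Pseudo Curl-Free Forces}

If all $\lambda_a$ are constant, the non-degenerate form $M^{-1}+\sum_a\re(dw_a^2)$ symmetrises every $T(x)$.

Conversely, suppose that a constant non-degenerate $G'$ does so. Fix $a$, and put $\lambda=\lambda_a$ and $k=\partial/\partial w_a$. Then $Tk=\lambda k$, so the constant covector $\eta=G'(k,\cdot)\neq0$ satisfies $d(\eta(F))=\eta\circ T=\lambda\eta$. Hence $d\lambda\wedge\eta=0$, and $d\lambda$ vanishes on all eigenspaces other than $E_\lambda$. The linear combinations of $\ell_a,\ell_a',w_a$ that vanish at a given point supply two independent eigencovectors there, by (\ref{dl}). So $\dim E_\lambda\ge2$, and (\ref{boillat}) gives $d\lambda=0$. This proves (iii).

\section{The Positive Mass Problem}\label{positive}

\begin{thm}\label{pos thm}
In any dimension, $F$ has a local Hamiltonian of positive mass if and only if the following holds. There are affine coordinates $(\xi,y_1,\dots,y_s)\in\R^{n_0}\times\R^{n_1}\times\dots\times\R^{n_s}$, with $n_0,s\ge0$, and quadratic forms $Q_j$ on $\R^{n_j}$, each with at least two positive squares, such that (\ref{newton}) reads
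\begin{equation}\label{pos normal}
\ddot\xi=-\frac{\partial U}{\partial\xi},\qquad\ddot y_j=-\frac{\partial U}{\partial\rho_j}\,y_j,\qquad\rho_j=\tfrac12Q_j(y_j),
\end{equation}
for an analytic function $U(\xi,\rho_1,\dots,\rho_s)$, on a non-empty open subset of $D$ where all $\rho_j>0$.
\end{thm}

If all $Q_j$ are positive definite, (\ref{pos normal}) is a conservative force for some Euclidean structure. The theorem says that the only further freedom is to make the $Q_j$ indefinite or degenerate.

\subsection{Necessity}

By (P2) and positivity, $T$ is diagonalisable over $\R$ on the box. We may therefore use subsection \ref{necessity}, with all objects real. Let $\mathcal P$ be the space of vectors annihilated by every $d\N_\lambda$. By (\ref{gGh}), $G$ agrees with $g$ on $\mathcal P$, and so is positive definite there.

We first show that $d\Y_\lambda^0$ and $d\Y_\mu^0$ are $M$-orthogonal for distinct $\lambda,\mu\in\Lambda$. Take independent $\ell_1,\ell_2\in\Y^0_\lambda$ and independent $m_1,m_2\in\Y^0_\mu$. By (\ref{dl}),
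\[
\ell_1\,d\ell_2-\ell_2\,d\ell_1\qquad\text{and}\qquad\eta=m_1\,dm_2-m_2\,dm_1
\]
are eigencovectors of $T(x)$ with distinct eigenvalues. They annihilate $K$, so they are $M$-orthogonal for every $x$. That is,
\begin{equation}
\ell_1\,M(d\ell_2,\eta)=\ell_2\,M(d\ell_1,\eta).
\end{equation}
Here $M(d\ell_i,\eta)$ is a linear combination of $m_1$ and $m_2$. By unique factorisation of polynomials, $M(d\ell_1,\eta)$ is a constant multiple of $\ell_1$. It thus lies in $\Y_\lambda\cap\Y_\mu=0$. Hence $M(d\ell_1,dm_1)=M(d\ell_1,dm_2)=0$, as required.

Next, $M$ is non-degenerate on each $d\Y_\lambda^0$. Suppose that $\zeta\in d\Y_\lambda^0$ is $M$-orthogonal to $d\Y_\lambda^0$, and hence to every $d\Y_\mu^0$. Lift $M\zeta\in\R^n/K$ to a vector $X$ annihilated by all $dw_a$. By (\ref{Y0}), $X$ is annihilated by every $d\Y_\mu$, so $X\in\mathcal P$. Also $G(X,X)=M(\zeta,\zeta)=0$. Hence $X=0$ and $\zeta=0$.

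Write $\Lambda=\{\lambda_1,\dots,\lambda_s\}$. Let the components of $y_j$ be a basis of $\Y_{\lambda_j}$ adapted to (\ref{Y0}). Let $d\xi$ be a basis of the $M$-orthogonal complement of $\sum_jd\Y^0_{\lambda_j}$ in $(\R^n/K)^*$. By the last two paragraphs, $(\xi,y_1,\dots,y_s)$ are affine coordinates in which
\begin{equation}
G=G_0(d\xi)+\sum_jQ_j(dy_j),\qquad\ddot y_j=\lambda_jy_j .
\end{equation}
The space $\mathcal P$ is the direct sum of the $\xi$-space and the planes spanned by $y_j(x_0)$ and $dy_j(v_0)$. So $G_0$ is positive definite, and we normalise it to the identity. Each $Q_j$ is positive definite on a plane containing $y_j(x_0)$. Finally,
\[
-dU=G(F,\cdot)=\ddot\xi\cdot d\xi+\sum_j\lambda_j\,d\rho_j .
\]
The map $(\xi,\rho_1,\dots,\rho_s)$ is a submersion near $x_0$, so $U$ is locally a function of these variables. This gives (\ref{pos normal}).

\subsection{Sufficiency}

Given (\ref{pos normal}), choose a state at which, for each $j$, the vectors $y_j$ and $\dot y_j$ span a plane on which $Q_j$ is positive definite. Choose linear coordinates $(\ell_j,\ell_j',w_{j1},\dots,w_{j,n_j-2})$ on $\R^{n_j}$ such that $\ell_j\ne0$ and $\dot\tau_j>0$ at this state, where $\tau_j=\ell_j'/\ell_j$. Put $u_{jb}=w_{jb}/\ell_j$ and
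\begin{equation}
L=\Bigl(\tfrac12|\dot\xi|^2+\tfrac12\sum_jQ_j(\dot y_j)-U\Bigr)+c\sum_{j,b}\frac{\dot u_{jb}^2}{2\dot\tau_j}.
\end{equation}
The added terms are of the kind used in \cite{HS}.

Every solution of (\ref{pos normal}) is an extremal of the bracket. Along such a solution $\dot u_{jb}/\dot\tau_j$ is constant, being a ratio of two Wronskians of one linear equation. So the solution is also an extremal of each term $\dot u_{jb}^2/2\dot\tau_j$.

The velocity Hessian of $L$ is
\begin{equation}
|d\xi|^2+\sum_jQ_j(dy_j)+c\sum_{j,b}\frac1{\dot\tau_j}\Bigl(du_{jb}-\frac{\dot u_{jb}}{\dot\tau_j}\,d\tau_j\Bigr)^2 .
\end{equation}
The last sum is positive semidefinite. Its kernel is the sum of the $\xi$-space and the chosen planes, on which the other terms are positive definite. So the Hessian is positive definite near the chosen state when $c$ is large. The Euler--Lagrange equations are then equivalent to (\ref{pos normal}), and the Legendre transform of $L$ is the required Hamiltonian.

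\section{The 3D Problem}\label{3D}

\begin{thm}\label{3D thm}
Let $n\le3$. Then $F$ is Hamiltonian if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $F$ is pseudo curl-free.
\item[(ii)] $n=3$ and, in suitable affine coordinates on a non-empty open subset of $D$,
\begin{equation}\label{cyl}
F=f(x^2\pm y^2)\,(x,y,z)
\end{equation}
for a non-constant analytic function $f$.
\end{enumerate}
The two possibilities are mutually exclusive.
\end{thm}

The planar case lies within the scope of \cite{Douglas}, and is included because its proof is short.

The force (\ref{cyl}) is a passenger force with $q=(x,y)$ and $w=z$. Its Jacobian is $f\,\mathrm{Id}+(x,y,z)\otimes df$, which is diagonalisable at generic points. By theorem \ref{ss thm} it is Hamiltonian and not pseudo curl-free.

For the converse, let $F$ be Hamiltonian. Shrink the box so that the Jordan type of $T$ is constant. There are two cases.

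\subsection{Case 1: $T$ Diagonalisable}

By subsection \ref{necessity}, $F$ is a passenger force with all $\lambda_a$ non-constant. If there is no passenger, we have (i). Otherwise $d\ell_1$ and $d\ell_1'$ are independent, because $\Y_{\lambda_1}$ contains no non-zero constant. So $n=3$, there is a single real passenger, and $(\ell_1,\ell_1',w_1)$ are affine coordinates. In them $F=\lambda_1\,(x,y,z)$.

Let $Q(x,y)$ be the quadratic form with matrix $M^{-1}$. Then $dU=-\frac12\lambda_1\,dQ$, so $\lambda_1$ is locally a function of $Q$. A linear change of $(x,y)$ gives (\ref{cyl}).

\subsection{Case 2: $T$ Not Diagonalisable}

We show that (i) holds. The eigenvalues are real and exactly one Jordan block has size greater than one. So the highest non-zero power of the nilpotent part of $T$ has the form $k\otimes\eta$, with $\eta(k)=0$. It is a polynomial in $T$, so (P2) shows that $g(k,\cdot)$ is a non-zero multiple of $\eta$. In particular
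\begin{equation}\label{nullk}
g(k,k)=0 .
\end{equation}
Recall from (P1) that $g$ is constant along each trajectory.

If $n=2$, then $g$ has just two null directions. So the direction of $k(x)$ is constant along each trajectory, and hence constant. Then $T$ is a scalar plus a multiple of a fixed $k\otimes\eta$, and any one value of $g$ symmetrises every $T(x)$.

Let $n=3$. Applying $\Gamma$ to (\ref{nullk}) gives $\eta(\nabla_vk)=0$ for an open set of $v$. So the map $x\mapsto[k(x)]\in\R P^2$ has rank at most one. We may assume that its rank is constant.

\subsubsection{Sub-case i: Rank One}

After shrinking, the image is an analytic arc. A trajectory transverse to the fibres sweeps out part of it, which by (\ref{nullk}) lies on the non-degenerate conic defined by the value of $g$ on that trajectory. By analyticity the whole arc lies on this conic. An arc lies on at most one non-degenerate conic. Hence, at a dense set of states, $g$ is a multiple of one constant non-degenerate form. By (P2) this form symmetrises every $T(x)$.

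\subsubsection{Sub-case ii: Rank Zero}

The direction of $k$ is constant. So is that of $\eta$, since it is the direction of $g(k,\cdot)$, which is constant along each trajectory. Choose coordinates with $k\parallel\partial_z$ and $\eta\parallel dx$. As $T$ commutes with $k\otimes\eta$,
\begin{equation}
F=\bigl(a(x),\ b(x,y),\ a'(x)z+\varphi(x,y)\bigr)
\end{equation}
for some functions $a,b,\varphi$. Moreover $g_{yz}=g_{zz}=0$, and so $g_{yy}\ne0$. A form with these two vanishing entries symmetrises $T$ exactly when
\begin{equation}\label{relation}
(g_{xy},g_{xz},g_{yy})\cdot S=0,\qquad S(x,y)=(b_y-a',\ \varphi_y,\ -b_x).
\end{equation}
If $S$ vanishes identically we are done. Otherwise assume that $S\neq0$ and that the map $[S]$ from the $(x,y)$-plane to $\R P^2$ has constant rank. By (\ref{relation}), it sends each projected trajectory into a line.

Suppose that the rank is two. Then a projected trajectory is determined, as a curve, by its initial point and direction. Its curvature
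\[
\frac{\dot xb-\dot ya}{(\dot x^2+\dot y^2)^{3/2}}
\]
must therefore be independent of the initial speed. This forces $a=b=0$. But then $S=(0,\varphi_y,0)$ and the rank is zero, a contradiction.

So, after shrinking, the image of $[S]$ is a point or an analytic arc. In the latter case choose a trajectory which sweeps out part of the arc; in the former choose any trajectory. The value of $g$ on it satisfies (\ref{relation}) at every $(x,y)$, and so symmetrises every $T(x)$. This completes the proof of theorem \ref{3D thm}.

\subsection{An Example}

For the plus sign in (\ref{cyl}) there is a Hamiltonian defined for all momenta and all positions off the axis. Let $(r,\theta)$ be polar coordinates in the $(x,y)$-plane, and put $u=z/r$. In the coordinates $(r,\theta,u)$, the Hamiltonian (\ref{intro H}) is
\begin{equation}\label{global H}
H=\tfrac12p_r^2+\frac{J^2}{2r^2}+U(r),\qquad J=p_\theta+\tfrac12(p_u^2+u^2).
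\end{equation}
The quantity $J$ is conserved, and
\begin{equation}
\dot\theta=\frac J{r^2},\qquad\ddot r=\frac{J^2}{r^3}-U',\qquad\dot u=\frac{Jp_u}{r^2},\qquad\dot p_u=-\frac{Ju}{r^2}.
\end{equation}
The first two equations describe planar motion in the potential $U$. With the others they give $\ddot z=-U'(r)z/r$. So the force is (\ref{intro F}), and $U=r^4/4$ gives the example in the abstract. The mass tensor is
\begin{equation}
g=dr^2+r^2d\theta^2+\frac1{\dot\theta}\Bigl(du-\frac{\dot u}{\dot\theta}\,d\theta\Bigr)^2 .
\end{equation}
It is positive definite for $\dot\theta>0$. It is singular at $\dot\theta=0$, so there is no conflict with \cite{YC}.

The Hamiltonian (\ref{global H}) has a natural quantisation on $L^2(r\,dr\,d\theta\,du)$. The operator $\hat J$ is a planar angular momentum plus the energy of a harmonic oscillator. Its eigenvalues are therefore $\hbar(j+\frac12)$ with $j\in\mathbb Z$, each of infinite multiplicity. On each eigenspace $\hat H$ is the radial Schr\"odinger operator of the planar potential $U$, at this half-integer angular momentum.

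\section{Conclusion}

We have determined the analytic velocity-independent forces that admit a local Hamiltonian in three settings: diagonalisable Jacobian (theorem \ref{ss thm}), positive mass (theorem \ref{pos thm}), and dimension at most three (theorem \ref{3D thm}). In all three the answer is larger than the class of pseudo curl-free forces, and the difference consists of passenger forces. In none of them does time dependence of the Hamiltonian produce any further force.

The following problems remain open.
\begin{enumerate}
\item The classification for $n\ge4$ when the mass is indefinite and the Jacobian is not diagonalisable. The appendix shows that a different mechanism occurs there.
\item The corresponding classification for time-dependent forces $F(x,t)$.
\item The quantum theory of the Hamiltonians (\ref{quartic}) beyond the example (\ref{global H}).
\end{enumerate}

\appendix
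\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

We show that the system
\begin{equation}\label{4D}
\ddot s=0,\qquad\ddot x=0,\qquad\ddot y=sx,\qquad\ddot z=x
\end{equation}
on $\R^4$ is Hamiltonian but is not a passenger force. So neither the semisimplicity in theorem \ref{ss thm} nor the bound on the dimension in section \ref{3D} can be dropped from the description by passenger forces.

For $\dot s,\dot x>0$, put $\gamma=\log(\dot x/\dot s)$ and
\begin{equation}
L=\dot y\log(\dot s\dot x)+\dot z\Bigl(\frac{x\dot s}{\dot x}+s\gamma\Bigr)+z\dot s(1+\gamma)+\frac{sx^2}{2\dot x}-\frac{x^3\dot s}{6\dot x^2}.
\end{equation}
The momenta are
\begin{align*}
p_s&=\frac{\dot y}{\dot s}+\dot z\Bigl(\frac x{\dot x}-\frac s{\dot s}\Bigr)+z\gamma-\frac{x^3}{6\dot x^2},& p_y&=\log(\dot s\dot x),\\
p_x&=\frac{\dot y}{\dot x}+\dot z\Bigl(\frac s{\dot x}-\frac{x\dot s}{\dot x^2}\Bigr)+\frac{z\dot s}{\dot x}-\frac{sx^2}{2\dot x^2}+\frac{x^3\dot s}{3\dot x^3},& p_z&=\frac{x\dot s}{\dot x}+s\gamma .
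\end{align*}
Along solutions of (\ref{4D}) they satisfy
\[
\dot p_s=\dot z\gamma+\frac{x^2}{2\dot x},\qquad\dot p_x=\frac{\dot z\dot s+sx}{\dot x}-\frac{x^2\dot s}{2\dot x^2},\qquad\dot p_y=0,\qquad\dot p_z=\dot s(1+\gamma).
\]
The right sides are the derivatives of $L$ with respect to $s,x,y,z$. The velocity Hessian of $L$ has determinant $4(s\dot x-x\dot s)^2/(\dot s^2\dot x^4)$, which is generically non-zero. Hence (\ref{4D}) is Hamiltonian.

Its Jacobian is given by $T\partial_s=x\,\partial_y$, $T\partial_x=s\,\partial_y+\partial_z$ and $T\partial_y=T\partial_z=0$. Suppose that a constant $G$ symmetrises every $T(x)$. Since $T^2=0$, the form $G$ vanishes on the image of $T$, which is generically the $(y,z)$-plane. The equation $G(T\partial_s,\partial_x)=G(\partial_s,T\partial_x)$ reads $xG_{xy}=sG_{sy}+G_{sz}$, so $G_{xy}=G_{sy}=0$. Thus $\partial_y\in\ker G$, and (\ref{4D}) is not pseudo curl-free.

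In a passenger force each $\lambda_a$ is an eigenvalue of $T$. Here all eigenvalues are zero, and a passenger force with constant $\lambda_a$ is pseudo curl-free. So (\ref{4D}) is not a passenger force.

\end{document}
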